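\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Monomial degenerations and primitive group algebras]{Monomial degenerations of representations of nilpotent groups and primitive group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lie--Kolchin theorem in arbitrary dimension: every representation of a finitely generated nilpotent group permutes a chain of subspaces whose associated graded representation is a direct sum of representations induced from finite dimensional ones. A uniform version for irreducible representations of arbitrary nilpotent groups solves the primitivity problem for these groups. If $k$ is any field and $G\neq1$ is any nilpotent group with centre $Z$, then $kG$ is primitive if and only if $G$ is torsion-free and has a subgroup of torsion-free rank at least $|kZ|$ which meets $Z$ trivially.
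\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $G$ be a group. Modules are right modules unless stated otherwise. A $kG$-module $M$ is induced from a subgroup $H$ if $M=\bigoplus_gM_0g$, where $M_0$ is a $kH$-submodule and $g$ runs over a right transversal to $H$. It is monomial if $M_0$ can be taken one dimensional, and primitive if it is not induced from a proper subgroup. The last word has a second standard meaning: an ideal is primitive if it is the annihilator of an irreducible module, and a ring is primitive if its zero ideal is.

The torsion-free rank $r_0(G)$ of a nilpotent group is the cardinal obtained by adding the torsion-free ranks of the factors of a central series. It is additive in extensions. If $G$ is torsion-free, then roots in $G$ are unique, so $|G|\leq r_0(G)+\aleph_0$.

Over an algebraically closed field, finite dimensional irreducible representations of nilpotent groups are monomial. In infinite dimension this fails. Harper \cite{Harp77}, answering a question of Zalesskii, found primitive irreducible representations of infinite dimension for finitely generated nilpotent groups. Beloshapka and Gorchinskiy \cite{BeGo16} showed that the monomial irreducible complex representations of such groups are exactly those of finite weight. Tushev \cite{Tush22} proved that, over a finitely generated field of characteristic zero, all irreducible representations of such groups are induced from primitive ones; see \cite{Tush24} for minimax groups of class two. This leaves the structure of the primitive representations to be understood.

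We show that monomiality survives for all representations, primitive ones included, after passing to an associated graded module. By Theorem \ref{t1}, every module over a finitely generated nilpotent group has an equivariant valuation whose graded module is a direct sum of modules induced from finite dimensional ones. Theorem \ref{t2} is a version for irreducible modules over arbitrary nilpotent groups, in which all the inducing subgroups have the same rank. This rank bounds the size of a subgroup from which the module itself is induced.

The main application is to the problem of deciding when $kG$ is a primitive ring. The first examples are due to Formanek and Snider \cite{FoSn72}. For polycyclic-by-finite groups the problem was solved by Domanov, Farkas and Passman, and Roseblade \cite{Doma78,FaPa78,Rose78}. Brookes and Brown \cite{BrBr85} solved it for countable nilpotent groups $G\neq1$: if $Z$ is the centre, then $kG$ is primitive exactly when $k$ is countable, $G$ is torsion-free, and some abelian subgroup of infinite rank meets $Z$ trivially. Our main result (Theorem \ref{t4}) settles all nilpotent groups over all fields:

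\medskip
\emph{If $G\neq 1$ is nilpotent, then $kG$ is primitive if and only if $G$ is torsion-free and has a subgroup $K$ with $K\cap Z=1$ and $r_0(K)\geq|kZ|$.}
\medskip

The criterion is not the direct analogue of the countable one, because $K$ cannot always be taken abelian. Example \ref{e1} is a group of class four with primitive complex group algebra, all of whose abelian subgroups are countable. More generally, Theorem \ref{t3} decides which faithful prime ideals of $kG$ are primitive when $G$ is torsion-free. For finitely generated groups this goes back to Zalesskii \cite{Zale71}. Our proofs do not use \cite{BrBr85}. They leave the following questions open.

\medskip
\textbf{Question 1.} \textit{Which faithful prime ideals of $kG$ are primitive when the nilpotent group $G$ has torsion?}

\medskip
\textbf{Question 2.} \textit{Is there a similar criterion for torsion-free soluble groups with non-trivial centre?}
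\medskip

The method grows out of the geometric invariant of Bieri and Strebel \cite{BiSt80} and its extension by Brookes and Groves \cite{BrGr00} to crossed products by free abelian groups of finite rank. In that setting the link between modules and commutative subalgebras is due to Brookes \cite{Broo00}. We replace real characters by actions of the whole group on ordered sets. Such actions can be refined and pass to limits, so groups of any class and cardinality can be treated. Section 3 deals with finitely generated groups, Section 4 makes the stabilizers uniform, and Section 5 contains the applications.

\section{Auxiliary results}

Let $F$ be a field and let $\Gamma$ be a nilpotent group. We fix a twisted group algebra $F*\Gamma$, that is, an $F$-algebra with a basis of units $\bar g$ $(g\in\Gamma)$ such that $\bar g\bar h\in F^\times\overline{gh}$. For $U\leq\Gamma$, a $U$-module means an $F*U$-module. We write $vg$ for $v\bar g$, since scalar factors will not matter. If $U$ is finitely generated, then $F*U$ is Noetherian.

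A \emph{valuation} of a $\Gamma$-module $M$ is a map $\nu$ from $M\setminus\{0\}$ onto a totally ordered set, on which $\Gamma$ acts preserving the order, such that
\[
\nu(av)=\nu(v),\qquad \nu(v+w)\geq\min\{\nu(v),\nu(w)\},\qquad\nu(vg)=\nu(v)g
\]
for $a\in F^\times$ and $g\in\Gamma$. Here $\nu(0)=\infty$. Vectors with distinct values are linearly independent. A value $x$ defines subspaces $M_{\geq x}$ and $M_{>x}$. The \emph{factor} $M_x=M_{\geq x}/M_{>x}$ is a non-zero module for the \emph{stabilizer} $\Gamma_x$. With $x$ running over representatives of the orbits, the direct sum of all factors is the $\Gamma$-module
\begin{equation}\label{gr}
\gr M=\bigoplus_xM_x\otimes_{F*\Gamma_x}F*\Gamma .
\end{equation}

\begin{lemma}\label{l1}
Let $M$ be a $\Gamma$-module.

(i) A chain of subspaces permuted by $\Gamma$ defines a valuation, in which $\nu(v)\leq\nu(w)$ means that every member containing $v$ contains $w$. If $x=\nu(v)$, then $M_{\geq x}$ is the intersection of the members containing $v$, and $M_{>x}$ is the sum of the others.

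(ii) Let $\nu$ be a valuation of $M$. For one value $x$ in each orbit, let $\mu_x$ be a valuation of the $\Gamma_x$-module $M_x$. Then $M$ has a valuation, called a refinement of $\nu$, whose stabilizers and factors are the conjugates of those of the $\mu_x$. The stabilizer of the new value of a vector lies in that of its old value.

(iii) Fix an ultrafilter on a set of indices $i$. Let $\nu_i$ be a valuation of $M$ as a $U_i$-module, where each element of $\Gamma$ lies in almost all the subgroups $U_i$. Then the $\Gamma$-module $M$ has a valuation $\nu$, called the limit, such that $\nu(v)\leq\nu(w)$ if and only if $\nu_i(v)\leq\nu_i(w)$ for almost all $i$.
\end{lemma}

\begin{proof}
A valuation amounts to an invariant total preorder on $M\setminus\{0\}$ in which every set $\{w\mid w\geq v\}\cup\{0\}$ is a subspace. The relations in (i) and (iii) have these properties. For (ii), transport $\mu_x$ along the orbit of $x$. Then compare two vectors first by $\nu$ and, if their values agree, by their images in the corresponding factor.
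\end{proof}

\begin{lemma}\label{l2}
Let a finitely generated nilpotent group $U$ act on a totally ordered set, preserving the order, and let $x$ be a point not fixed by $U$. Then there is a non-zero homomorphism $\chi:U\to\mathbb R$ such that $xg>x$ whenever $\chi(g)>0$.
\end{lemma}

\begin{proof}
Torsion elements act trivially, so we may assume that $U$ is torsion-free. The set $\{g\mid xg>x\}$, together with the positive cone of an order on $U_x$, is the positive cone of a left order on $U$. For every left order on such a group there is a non-zero homomorphism $\chi:U\to\mathbb R$ such that all $g$ with $\chi(g)>0$ are positive; see \cite[Proposition 7.7]{Morr12}. Thus $\chi(g)>0$ implies $xg\geq x$.

Suppose that $\chi(g)>0$ and $xg=x$. For any $u\in U$ and large $n$ we get $xu^{\pm1}=xg^nu^{\pm1}\geq x$. Hence $U$ fixes $x$, a contradiction.
\end{proof}

The grade $j_S(X)$ of a finitely generated module over a Noetherian ring $S$ is the least $i$ with $\Ext^i_S(X,S)\neq0$, and $j_S(0)=\infty$. Skew polynomial and skew Laurent extensions of Auslander regular rings are Auslander regular \cite{Ekst89}. So if $U$ is finitely generated and torsion-free, then $F*U$ is Auslander regular, of global dimension at most $r_0(U)$. Let $X\neq0$ be finitely generated of grade $i$ over an Auslander regular ring $S$. Then $i$ is at most the global dimension, and the following hold (see \cite{Bjor89} and \cite[Sections 2 and 4]{Leva92}):

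(a) $i=\min\{j_S(Y),j_S(X/Y)\}$ for every submodule $Y$;

(b) in a descending chain of submodules of $X$, all but finitely many factors have grade greater than $i$;

(c) there is a homomorphism $X\to\Ext^i_S(\Ext^i_S(X,S),S)$ whose kernel has grade greater than $i$.

\begin{lemma}\label{l3}
Let $R$ be Auslander regular, let $\sigma$ be an automorphism of $R$, and put $S=R[t;\sigma]$ and $T=R[t^{\pm1};\sigma]$. Let $L$ be a finitely generated $S$-submodule of a finitely generated $T$-module $M$. Then $j_T(M)\leq j_R(L/Lt)$.
\end{lemma}

\begin{proof}
We may assume that $L\neq Lt$. Put $i=j_S(L)$. The factors of the chain $L\supset Lt\supset Lt^2\supset\cdots$ are twists of $L/Lt$ by automorphisms of $S$, so $j_S(L/Lt)>i$ by (b). Rees's change of rings lemma gives $j_R(L/Lt)=j_S(L/Lt)-1\geq i$.

Put $E=\Ext^i_S(L,S)$, so that $\Ext^i_T(LT,T)=T\otimes_SE$. If this is zero, then $t^nE=0$ for some $n$. By Rees's lemma again, $t^n$ then annihilates $\Ext^i_S(E,S)$. So $j_S(Lt^n)>i$ by (c) and (a), which is impossible because $Lt^n$ is a twist of $L$. Hence $j_T(M)\leq j_T(LT)\leq i$.
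\end{proof}

\section{Valuations of modules over finitely generated nilpotent groups}

In this section $\Gamma$ is finitely generated, and $K/\Gamma'$ is the torsion subgroup of $\Gamma/\Gamma'$. The first lemma is the compactness argument of \cite{BiSt80}.

\begin{lemma}\label{l4}
Let $M$ be a finitely generated $\Gamma$-module which is not finitely generated as a $K$-module. Then $M$ has a proper non-zero subspace whose translates form a chain.
\end{lemma}

\begin{proof}
Identify $\Gamma/K$ with $\mathbb Z^r$, with its Euclidean norm. Let $L$ be a finitely generated $K$-submodule which generates $M$. Its translates $La$ are indexed by $a\in\mathbb Z^r$. By hypothesis there is a sequence of distinct $a_n$ with
\[
La_n\not\subseteq\sum_{|b|<|a_n|}Lb .
\]
We may assume that $-a_n/|a_n|$ tends to a vector $u$. Put $V=\sum_{\langle u,b\rangle>0}Lb$. This space is non-zero and its translates form a chain. If $V=M$, then $L$ lies in the sum of finitely many $Lb$ with $\langle u,b\rangle>0$. For large $n$ all these $b$ satisfy $|a_n+b|<|a_n|$, and translation by $a_n$ gives a contradiction.
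\end{proof}

\begin{lemma}\label{l5}
A $\Gamma$-module $M$ which is finitely generated as a $K$-module is finite dimensional.
\end{lemma}

\begin{proof}
Take a central series of $\Gamma$ with cyclic factors which passes through $K$. Let $B\leq K$ be the least term over which $M$ is finitely generated, and suppose that $B\neq1$. Let $B_0$ be the preceding term and put $R=F*B_0$. Then $B/B_0$ is infinite cyclic, generated by $cB_0$ say.

Let $L_0$ be a finitely generated $R$-submodule which generates $M$ over $B$. If $L_0$ lay in both $\sum_{i=1}^nL_0c^i$ and $\sum_{i=1}^nL_0c^{-i}$, then $M=\sum_{|i|\leq n}L_0c^i$ would be finitely generated over $R$. So, inverting $c$ if necessary, we may assume that $L=L_0R[c]$ differs from $Lc$.

Let $d$ be the Krull dimension of the $R$-module $L/Lc$. For a finitely generated $R$-module of Krull dimension at most $d$, let $\ell$ denote its length modulo modules of Krull dimension less than $d$. This length is finite and additive, and depends only on the ordered set of submodules.

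Call a finitely generated $R[c]$-submodule a lattice if it generates $M$ over $B$. Every lattice lies between $Lc^n$ and $Lc^{-n}$ for some $n$. So for lattices $L_1,L_2$ we may define
\[
[L_1:L_2]=\ell(L_1/L_3)-\ell(L_2/L_3),
\]
where $L_3$ is any lattice in $L_1\cap L_2$. Since $cB_0$ is central in $\Gamma/B_0$, the group $\Gamma$ normalizes $R[c]$. It therefore permutes the lattices and preserves this index. Thus $\varphi(g)=[L:Lg]$ is a homomorphism $\Gamma\to\mathbb Z$, and it must vanish on $K$. But $c\in K$ and $\varphi(c)=\ell(L/Lc)>0$. Hence $B=1$.
\end{proof}

\begin{theorem}\label{t1}
Let $\Gamma$ be a finitely generated nilpotent group. Every $\Gamma$-module $M$ has a valuation whose factors are finite dimensional irreducible modules for their stabilizers.
\end{theorem}

\begin{proof}
By Zorn's lemma there is a maximal chain of subspaces permuted by $\Gamma$. Take the valuation which it defines. Suppose that a factor $M_x$ has a proper non-zero subspace whose $\Gamma_x$-translates form a chain. Its preimage in $M_{\geq x}$, with all its $\Gamma$-translates, could then be added to the maximal chain. So there is no such subspace. In particular $M_x$ is irreducible. By Lemmas \ref{l4} and \ref{l5}, applied to $\Gamma_x$, it is finite dimensional.
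\end{proof}

For an ordinary group algebra over an algebraically closed field the factors are monomial. So by (\ref{gr}) the module $\gr M$ is then a direct sum of monomial modules. One consequence is a sharp inequality of Bernstein type.

\begin{corollary}\label{c1}
Let $G$ be a finitely generated torsion-free nilpotent group with centre $Z$, and let $B_n$ be the ball of radius $n$ in a word metric. Let $F$ be algebraically closed, and let $Z$ act on an $FG$-module $M$ by a faithful character $\zeta$. For each $0\neq v\in M$ there is a subgroup $H\geq Z$ with $H'\cap Z=1$ such that
\[
\dim_F\langle vB_n\rangle\geq|\{Hg\mid g\in B_n\}|\quad\text{for all }n.
\]
For every $H\geq Z$ with $H'\cap Z=1$, equality holds in a monomial module with central character $\zeta$.
\end{corollary}

\begin{proof}
Let $H$ be the stabilizer of $x=\nu(v)$ in Theorem \ref{t1}. Vectors $vg$ from distinct cosets $Hg$ have distinct values. An element of $H'\cap Z$ has determinant $1$ on $M_x$, so it has finite order and is trivial. For the last assertion, extend $\zeta$ to a character of $H$ and induce.
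\end{proof}

\section{Valuations with uniform stabilizers}

Now $\Gamma$ is any nilpotent group. Let $\Omega\subseteq\Gamma$ be closed under conjugation and let $U\leq\Gamma$. We call a $U$-module \emph{null}, or $\Omega$-null, if every stabilizer of each of its valuations meets $\Omega$.

A \emph{witness} in a $U$-module $M$ is a pair $(V,v)$, where $V$ is a subspace whose $U$-translates form a chain, $v\notin V$, and for each $g\in\Omega\cap U$ one of $vg$, $vg^{-1}$ lies in $V$. If the stabilizer of $x=\nu(v)$ misses $\Omega$, then $(M_{>x},v)$ is a witness. Together with Lemma \ref{l1}(i), this shows that $M$ is null if and only if it has no witness.

\begin{lemma}\label{l6}
(i) Submodules, quotients, extensions and sums of null $U$-modules are null. Hence every $U$-module $M$ has a largest null submodule $\tau_U(M)$, and $\tau_U(M/\tau_U(M))=0$.

(ii) If $K$ is normal in $U$, then the $U$-conjugates of a null $K$-module are null.

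(iii) If a factor $M_x$ of a valuation of $M$ is not null over $U_x$, then $M$ is not null.
\end{lemma}

\begin{proof}
(i) A witness in a submodule, or the preimage of a witness in a quotient, is a witness in $M$. For extensions, let $N\leq M$ and let the stabilizer of $x=\nu(v)$ miss $\Omega$. If the value $x$ is taken on $N$, then $N$ is not null. Otherwise $v\notin M_{>x}+N$, and the image of $(M_{>x},v)$ is a witness in $M/N$. Finite sums are now covered, and any value on an infinite sum is taken on a finite one.

Part (ii) holds because $\Omega$ is closed under conjugation. Part (iii) follows from Lemma \ref{l1}(ii).
\end{proof}

The next lemma replaces a real character by a discrete one. Its proof adapts the Gr\"obner fan argument of Mora and Robbiano \cite{MoRo88}; compare Wadsley's work \cite{Wads05} on the Brookes--Groves invariant.

\begin{lemma}\label{l7}
Let $U$ be a finitely generated subgroup which meets $\Omega$, and let $M$ be a $U$-module which is not null. Then there are a normal subgroup $K$ with $U/K=\langle tK\rangle$ infinite cyclic and a cyclic $(F*K)[t]$-submodule $L\leq M$ such that the $K$-module $L/Lt$ is not null.
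\end{lemma}

\begin{proof}
Take a value $x=\nu(v)$ whose stabilizer misses $\Omega$, and take $\chi$ from Lemma \ref{l2}. Put $B=\ker\chi$ and $A=U/B\cong\mathbb Z^r$. Then $F*U=\bigoplus_{a\in A}R_a$, where $R_0=R=F*B$. Let $I$ be the annihilator of $v$ in $F*U$. For a group order $\prec$ on $A$ put
\[
V_\prec=\sum_{a\succ0}vR_a,\qquad N_\prec=(vR+V_\prec)/V_\prec\cong R/J_\prec .
\]
The right ideal $J_\prec$ consists of $0$ and those elements of $R$ which are $\prec$-lowest components of elements of $I$. Let $<$ be the order given by $\chi$. Then $V_<\subseteq M_{>x}$, so $(M_{>x},v)$ induces a witness in the $B$-module $N_<$.

Choose a basis of $A$ on which $\chi$ is negative, and let $A_+$ be the monoid it generates. The ring $Q=\bigoplus_{a\in A_+}R_a$ is an iterated skew polynomial ring over $R$, so it is Noetherian. The $<$-lowest components of the elements of $I\cap Q$ span a graded right ideal of $Q$. It is generated by the $<$-lowest components of finitely many $f_1,\dots,f_s\in I\cap Q$.

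Let $\psi:A\to\mathbb Z$ be a surjection which is a positive multiple of a rational approximation to $\chi$. Let $\prec$ be the order which compares first by $\psi$ and then by $\chi$. We take the approximation so close that each $f_i$ has the same lowest component for $<$ and for $\prec$.

We claim that $J_\prec\subseteq J_<$. Let $0\neq\rho\in J_\prec$. After multiplying by a suitable $\bar u$, of degree $a$ say, we have an element $f\in I\cap Q$ whose $\prec$-lowest component is $\rho\bar u$. Let $b$ be its $<$-lowest degree, and suppose that $b\neq a$, so that $b\succ a$. We can cancel the component of degree $b$ by subtracting $\sum f_iq_i$, where the $q_i\in Q$ are homogeneous and all degrees occurring in this sum are both $\geq b$ and $\succeq b$. The $\prec$-lowest component is still $\rho\bar u$, and $\chi(b)$ has increased. Only finitely many elements of $A_+$ have $\chi$ above a given number, so eventually $b=a$. Then $\rho\in J_<$, as claimed.

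Thus $N_\prec$ maps onto $N_<$ and is not null. Let $K$ be the kernel of $\psi$ on $U$, let $\psi(t)=1$, and put $L=v(F*K)[t]$. Then $Lt\subseteq V_\prec\subseteq L$, and the $K$-translates of $V_\prec/Lt$ form a chain. In the resulting valuation of $L/Lt$, the value of $v$ has stabilizer $B$ and its factor contains $N_\prec$. Now apply Lemma \ref{l6}(i) and (iii).
\end{proof}

\begin{proposition}\label{p1}
Let $U$ be finitely generated, and let $M$ be a $U$-module with $\tau_U(M)=0$. Then $M$ has a valuation all of whose stabilizers miss $\Omega$.
\end{proposition}

\begin{proof}
We use induction on $r_0(U)$. We may assume that $M\neq0$ and that $U$ meets $\Omega$. It is enough to find a proper submodule $M'$ such that $M/M'$ has a valuation of the required kind. Indeed, $\tau_U(M')=0$, so we can repeat the construction transfinitely, taking intersections at limit ordinals, and then refine the resulting chain of submodules.

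Take $K$, $t$ and $L$ from Lemma \ref{l7} and put $S=(F*K)[t]$. Let $L_1/Lt=\tau_K(L/Lt)$. Then $N=L/L_1$ is a non-zero $S$-module with $Nt=0$ and $\tau_K(N)=0$. Choose an $S$-submodule $V\leq M$ maximal subject to $V\cap L=L_1$. Then $M/V$ is an essential extension of $N$. By Lemma \ref{l6}, $\tau_K(M/V)$ is an $S$-submodule which meets $N$ trivially. Hence it is zero.

Let $Y$ be a finitely generated $S$-submodule of $M/V$. The kernels of the powers of $t$ on $Y$ are submodules, so they are eventually equal. For large $n$, therefore, $t$ is injective on the submodule $Yt^n$. Thus $Yt^n\cap N=0$ and $Yt^n=0$. This shows that $M=\bigcup_{n\in\mathbb Z}Vt^n$.

Put $M'=\bigcap_nVt^n$. The chain $\{Vt^n/M'\}$ gives a valuation of $M/M'$ whose stabilizers all equal $K$. Its factors are conjugate to $Vt^{-1}/V$, which has no non-zero null $K$-submodule. By induction this valuation has a refinement whose stabilizers miss $\Omega$.
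\end{proof}

\begin{proposition}\label{p2}
Let $U$ be finitely generated and torsion-free. Suppose that every subgroup of $U$ which misses $\Omega$ has torsion-free rank at most $\lambda$. Then every finitely generated $U$-module which is not null has grade at most $\lambda$.
\end{proposition}

\begin{proof}
If $U$ misses $\Omega$, then $F*U$ has global dimension at most $\lambda$. Otherwise apply Lemma \ref{l7}, Lemma \ref{l3} and induction on $r_0(U)$.
\end{proof}

\begin{theorem}\label{t2}
Let $\Gamma$ be any nilpotent group and let $M$ be an irreducible $\Gamma$-module. There are a cardinal $\lambda$ and a valuation of $M$ such that:

(i) every stabilizer has torsion-free rank $\lambda$;

(ii) every finitely generated subgroup $V$ of a stabilizer has a non-zero finite dimensional $F*V$-module.

If $\Gamma$ is torsion-free and $0\neq m\in M$, then moreover:

(iii) $M$ is induced from $m(F*L)$ for a subgroup $L$ with $|L|\leq\lambda+\aleph_0$;

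(iv) $m(F*U)$ has grade at most $\lambda$ for every finitely generated $U\leq\Gamma$.
\end{theorem}

\begin{proof}
We first show that, if $M$ is not $\Omega$-null, then it has a valuation satisfying (ii) all of whose stabilizers miss $\Omega$.

Take a valuation and a vector $w$ whose value has a stabilizer missing $\Omega$. Restricting this valuation shows that $w\notin\tau_U(M)$ for every $U\leq\Gamma$. If $v\neq0$, then $w\in v(F*U)$ for all sufficiently large finitely generated $U$, since $M$ is irreducible. For these $U$ we have $v\notin\tau_U(M)$.

For each finitely generated $U$, refine the chain $\tau_U(M)\leq M$, first by Proposition \ref{p1} and then by Theorem \ref{t1}. We get a valuation $\nu_U$ of the $U$-module $M$ with finite dimensional factors, in which the stabilizer of $\nu_U(v)$ misses $\Omega$ whenever $v\notin\tau_U(M)$. Take an ultrafilter on the finitely generated subgroups which contains every set $\{U\mid U\geq U_0\}$, and let $\nu$ be the limit. A finitely generated subgroup which fixes $\nu(v)$ fixes $\nu_U(v)$ for almost all $U$. So it misses $\Omega$ and acts on a finite dimensional factor of some $\nu_U$, as required.

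Now fix a central series $1=\Gamma_0\leq\dots\leq\Gamma_n=\Gamma$. For a tuple $W=(W_i)$ of subgroups with $\Gamma_{i-1}\leq W_i\leq\Gamma_i$, put
\[
\Omega(W)=\bigcup_i(W_i\setminus\Gamma_{i-1}).
\]
This set is closed under conjugation. Call $W$ admissible if $M$ is not $\Omega(W)$-null. The tuple $(\Gamma_{i-1})$ is admissible. Given a chain of admissible tuples, choose for each a valuation as above. Their limit, along an ultrafilter containing the final segments of the chain, shows that the union is admissible. So there is a maximal admissible $W$. Put
\[
\Omega=\Omega(W),\qquad\lambda=\sum_ir_0(\Gamma_i/W_i),
\]
and let $\nu$ be the valuation constructed above for this $\Omega$. It satisfies (ii).

(i) For $H\leq\Gamma$ put $H_i=(H\cap\Gamma_i)\Gamma_{i-1}$. Then $H$ misses $\Omega$ if and only if $H_i\cap W_i=\Gamma_{i-1}$ for all $i$. In that case $H_i/\Gamma_{i-1}$ embeds in $\Gamma_i/W_i$, so $r_0(H)\leq\lambda$. Let $H$ be a stabilizer of $\nu$. If some $y\in\Gamma_i$ had infinite order modulo $W_iH_i$, then $H$ would still miss the set obtained by replacing $W_i$ with $W_i\langle y\rangle$. This contradicts maximality. Hence every $\Gamma_i/W_iH_i$ is torsion, and $r_0(H)=\lambda$.

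(iv) The $U$-module $m(F*U)$ is not null. By the bound just obtained, Proposition \ref{p2} applies.

(iii) Put $\mu=\lambda+\aleph_0$. By (i), every stabilizer has at most $\mu$ elements. Let $L_0=1$. Given a subgroup $L_s$ with $|L_s|\leq\mu$, let $X_s$ be the set of values taken on $m(F*L_s)$. This space has dimension at most $\mu$, so $|X_s|\leq\mu$. The elements $g$ with $X_sg\cap X_s\neq\emptyset$ form a union of at most $\mu$ cosets of stabilizers. They generate a subgroup $L_{s+1}\geq L_s$ with $|L_{s+1}|\leq\mu$.

Put $L=\bigcup_sL_s$. The spaces $m(F*L)g$ for distinct cosets $Lg$ have disjoint sets of values. So their sum, which is $M$, is direct.
\end{proof}

\section{Primitive group algebras of nilpotent groups}

Let $k$ be a field and let $G$ be a torsion-free nilpotent group with centre $Z$. Then $\Gamma=G/Z$ is torsion-free. Let $P$ be a prime ideal of $kG$ which is faithful, that is, $G\cap(1+P)=1$. Let $F$ be the field of fractions of the domain $C=kZ/(P\cap kZ)$. The ring $kG/(P\cap kZ)kG$ is a twisted group ring $C*\Gamma$, contained in $F*\Gamma$.

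Let $\kappa(P)$ be the least cardinality of a set which generates $F$ as a $C$-algebra. It is $0$, $1$ or infinite. The following lemma is well known; compare \cite{Zale71}.

\begin{lemma}\label{l8}
We have $kG/P=C*\Gamma$, and every non-zero ideal of this ring meets $C$ non-trivially.
\end{lemma}

\begin{proof}
Both assertions follow if $F*\Gamma$ is simple. Since $G$ is nilpotent, every non-zero ideal of a factor ring of $FG$ contains a non-zero central element \cite{RoSm76}. So it is enough to show that $F*\Gamma$ has centre $F$.

Let $gZ$ lie in the support of a central element. It has finitely many conjugates in the torsion-free nilpotent group $\Gamma$, so it is central in $\Gamma$. For $h\in G$, the commutator $[g,h]\in Z$ must then map to $1$ in $F$. As $P$ is faithful, $g\in Z$.
\end{proof}

Let $M$ be an irreducible $kG$-module with annihilator $P$. By Schur's lemma the non-zero elements of $C$ act bijectively. So $M$ is also an irreducible $F*\Gamma$-module, and Theorem \ref{t2} applies.

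\begin{proposition}\label{p3}
Let $M$ be as above, and let $\lambda$ be given by Theorem \ref{t2}. Then:

(i) $G$ has a subgroup $K$ with $K\cap Z=1$ and $r_0(K)=\lambda$;

(ii) $\kappa(P)\leq\lambda+\aleph_0$;

(iii) if $\lambda$ is finite, then $\kappa(P)\leq1$.
\end{proposition}

\begin{proof}
(i) Let $H/Z$ be a stabilizer. An element of $H'\cap Z$ lies in the derived subgroup of a finitely generated subgroup of $H$. Taking determinants in a module given by Theorem \ref{t2}(ii), we see that its image in $F$ is a root of unity. Hence $H'\cap Z=1$. Choose $K/H'\leq H/H'$ maximal subject to meeting $ZH'/H'$ trivially. Then $K\cap Z=1$ and $H/KZ$ is torsion. So $r_0(K)=r_0(H/Z)=\lambda$.

(ii) Fix $0\neq m\in M$ and take $L$ from Theorem \ref{t2}(iii). Since $M=m(C*\Gamma)$, the direct decomposition of $M$ gives $m(F*L)=m(C*L)$. This is a non-zero vector space over $F$ generated by at most $\lambda+\aleph_0$ elements as a $C$-module. It maps onto $F$, which therefore has the same property.

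(iii) For a finitely generated $V\leq G$, put $T_V=F*(VZ/Z)$ and $M_V=mT_V$. If a subring $D\subseteq F$ contains the image of the finitely generated group $V\cap Z$, write $D[V]$ for the subring of $T_V$ generated by $D$ and $V$. It is a twisted group ring of $VZ/Z$ over $D$, and $F\otimes_DD[V]=T_V$.

By Theorem \ref{t2}(iv) we can choose $V_0$ so that the grade $c$ of $M_{V_0}$ is as large as possible. Let $E$ be the left $T_{V_0}$-module $\Ext^c(M_{V_0},T_{V_0})$. For $V\geq V_0$, the module $M_{V_0}\otimes_{T_{V_0}}T_V$ has grade $c$ and maps onto $M_V$. By (a), both $M_V$ and the kernel have grade at least $c$. By the choice of $V_0$, the grade of $M_V$ is exactly $c$. The long exact sequence now gives
\begin{equation}\label{ext}
0\neq\Ext^c_{T_V}(M_V,T_V)\hookrightarrow T_V\otimes_{T_{V_0}}E .
\end{equation}

A finite presentation of $E$ is defined over $C_0[V_0]$ for some finitely generated $k$-subalgebra $C_0\subseteq C$. Thus $E=F\otimes_{C_0}E_0$ for a finitely generated $C_0[V_0]$-module $E_0$. By generic freeness for modules over polycyclic groups \cite[Chap.~9, \S4]{McRo87}, there is $0\neq a\in C_0$ such that $E_0[a^{-1}]$ is free over $C_0[a^{-1}]$. We show that $F=C[a^{-1}]$.

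Let $0\neq\pi\in C$. Then $m=m\rho\pi$ for some $\rho\in C*\Gamma$. Choose $V\geq V_0$ with $\rho\in C[V]$. Next choose a finitely generated $k$-subalgebra $D\subseteq C[a^{-1}]$ containing $C_0$, $a^{-1}$, $\pi$ and the image of $V\cap Z$. We take it so large that $D[V]$ contains $\rho$ and a generating set for the annihilator of $m$ in $T_V$.

Put $X=mD[V]$. Then $F\otimes_DX=M_V$, and $\pi$ acts bijectively on $X$. Hence $\pi$ acts bijectively on the finitely generated $D[V]$-module $Y=\Ext^c_{D[V]}(X,D[V])$. By flat base change, $F\otimes_DY$ is the non-zero module on the left of (\ref{ext}). The module on the right is $F\otimes_D\Lambda$, where $\Lambda=D[V]\otimes_{C_0[V_0]}E_0$. As a $D$-module, $\Lambda$ is a direct sum of copies of $D\otimes_{C_0}E_0$, so it is free.

Let $Y_1\neq0$ be the image of $Y$ in $F\otimes_D\Lambda$. Clearing denominators in finitely many generators, we find $0\neq b\in C$ and a finitely generated $D$-subalgebra $D_1\subseteq C[a^{-1}]$ with $bY_1\subseteq D_1\otimes_D\Lambda$. Since $bY_1=\pi bY_1$, it follows that $\bigcap_n\pi^nD_1\neq0$. By Krull's intersection theorem, $\pi$ is a unit of $D_1$. Thus $\pi^{-1}\in C[a^{-1}]$.
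\end{proof}

The annihilator of a faithful irreducible representation is a faithful prime ideal. So Theorem \ref{t2}(iii) and Proposition \ref{p3}(i) give the following.

\begin{corollary}\label{c2}
Let $G$ be a torsion-free nilpotent group with centre $Z$. Every faithful irreducible representation of $G$, over any field, is induced from a subgroup $L\geq Z$ with $|L/Z|\leq r_0(K)+\aleph_0$, where $K$ is some subgroup with $K\cap Z=1$. In particular, if $G/Z$ is uncountable and $G$ has a faithful primitive irreducible representation, then some subgroup of cardinality $|G/Z|$ meets $Z$ trivially.
\end{corollary}

\begin{theorem}\label{t3}
Let $G$ be a torsion-free nilpotent group with centre $Z$, let $k$ be a field, and let $P$ be a faithful prime ideal of $kG$. Then $P$ is primitive if and only if $G$ has a subgroup $K$ with $K\cap Z=1$ and $r_0(K)\geq\kappa(P)$. In that case $P$ is the annihilator of a module $E\otimes_{kH}kG$, where $H\leq G$ and the field $E$ is a homomorphic image of $kH$.
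\end{theorem}

\begin{proof}
Let $P$ be primitive. If $\kappa(P)=0$, take $K=1$. If $\kappa(P)=1$, then $C$ is not a field, so $G\neq Z$, and any non-central element generates a suitable $K$. If $\kappa(P)$ is infinite, then $\lambda$ is infinite by Proposition \ref{p3}(iii). Hence $\lambda\geq\kappa(P)$ by part (ii), and part (i) supplies $K$.

Conversely, let $K$ be given. Replacing it with a term of its derived series, we may assume that $r_0(K/K')\geq\kappa(P)$. Let $\bar F$ be an algebraic closure of $F$. As $\bar F^\times$ is divisible, there is a homomorphism $K\to\bar F^\times$ whose image contains generators of the $C$-algebra $F$. Together with $Z\to F^\times$, it gives a character of $H=Z\times K$. The image $E$ of $kH$ is a ring between $F$ and $\bar F$, so it is a field.

The cyclic $kG$-module $E\otimes_{kH}kG$ is annihilated by $P$, and the non-zero elements of $C$ act surjectively on it. By Lemma \ref{l8}, each of its non-zero quotients has annihilator $P$. One of these quotients is irreducible.
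\end{proof}

\begin{theorem}\label{t4}
Let $k$ be a field and let $G\neq1$ be a nilpotent group with centre $Z$. Then $kG$ is primitive if and only if $G$ is torsion-free and has a subgroup $K$ with $K\cap Z=1$ and $r_0(K)\geq|kZ|$.
\end{theorem}

\begin{proof}
If $G$ has torsion, then so does $Z$. In that case $kG$ has non-zero central elements with product zero, so it is not primitive. Let $G$ be torsion-free. Then $kG$ is a domain, and by Theorem \ref{t3} it remains to show that $\kappa(0)=|kZ|$.

Let $A\leq Z$ be free abelian with $Z/A$ torsion. The ring $kA$ is a unique factorization domain. It has $|kZ|$ pairwise non-associate primes, as we see by taking irreducible polynomials in the individual free generators of $A$. Suppose that $kZ[\Sigma^{-1}]$ is a field, where $\Sigma\subseteq kZ\setminus\{0\}$. Since $kZ$ is integral over $kA$, each element of $\Sigma$ divides a non-zero element of $kA$. So we may assume that $\Sigma\subseteq kA$. By integrality $kA[\Sigma^{-1}]$ is then a field. Hence every prime of $kA$ divides an element of $\Sigma$, and $|\Sigma|\geq|kZ|$. The inequality $\kappa(0)\leq|kZ|$ is clear.
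\end{proof}

A torsion-free nilpotent group of infinite rank has an abelian subgroup of infinite rank, so for countable $G$ we recover the theorem of Brookes and Brown. In class two the subgroup $K$ is automatically abelian. In general it cannot be chosen abelian. The first step of the following construction is in the spirit of the known uncountable groups of class two with small abelian subgroups \cite{EhFa72,ShSt87}.

\begin{example}\label{e1}
Let $V$ be the rational vector space with basis $e_x$, where $x$ runs over the infinite binary sequences, ordered lexicographically. Let $E$ be the rational space with basis $f_w$, where $w$ runs over the finite binary words. Define an alternating map $\beta:V\times V\to E$ by $\beta(e_x,e_y)=f_{x\wedge y}$ for $x<y$, where $x\wedge y$ is the longest common prefix.

Let $0\neq v=\sum a_ie_{x_i}$, with the $x_i$ distinct and all $a_i\neq0$. Let $d$ be least such that the prefixes of the $x_i$ of length $d$ are distinct. The type of $v$ is the set of these prefixes, each labelled with its coefficient. There are countably many types, and each contains more than one vector. If $v'=\sum a_ie_{y_i}$ has the same type and $x_i\neq y_i$, then $f_{x_i\wedge y_i}$ has coefficient $\pm a_i^2$ in $\beta(v,v')$. So $\beta$ is non-degenerate, and every subspace on which it vanishes is countable.

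Let $S_i$ be the space of forms of degree $i$ in $\mathbb Q[s,t]$. Make $\mathfrak n=(V\otimes S_1)\oplus(E\otimes S_2)$ a Lie algebra by declaring the second summand central and putting
\[
[v\otimes p,v'\otimes q]=\beta(v,v')\otimes pq .
\]
Let $\mathfrak g$ be its extension by the derivation $t\,\partial/\partial s$. This algebra is nilpotent of class four, and its centre is the countable space $E\otimes t^2$. The subalgebra $(V\otimes s)\oplus(E\otimes s^2)$ has dimension $2^{\aleph_0}$ and meets the centre trivially.

Let $\mathfrak a$ be an abelian subalgebra of $\mathfrak g$. Comparing coefficients of $s^2$ and $t^2$ shows that $\beta$ vanishes on the projections of $\mathfrak a\cap\mathfrak n$ to $V\otimes s$ and to $V\otimes t$. Hence $\mathfrak a$ is countable.

Let $G$ be the group defined on $\mathfrak g$ by the Campbell--Hausdorff formula. All abelian subgroups of $G$ are countable, and $\mathbb CG$ is primitive by Theorem \ref{t4}.
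\end{example}

\end{document}
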